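# A Dichotomy for Stateless Partial-Order Reduction with Contextual Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stateless partial-order reduction lists one run from every equivalence class of runs of a concurrent system. A coarser equivalence has fewer classes, but this helps only if the time spent per class stays small. We ask when it does, for systems with unboundedly many threads and with blocking operations.

Our main subject is contextual independence, where two steps may be swapped whenever they commute in the current state. First, we show that if the data types of the shared objects satisfy a local *cube condition*, then exactly one run per class can be listed with polynomial delay and polynomial memory. Next, we show that a local pattern called a *hole* rules out every algorithm that is polynomial in the size of the system and the number of classes, unless P=NP. For shared variables, and for arbitrary finite data types with an unrestricted await, exactly one of the two cases applies. Locks, registers and counters with exact reads are tractable, while semaphores of capacity two are not. Finally, we prove the same lower bound for reads-from equivalence, even without blocking.

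## 1 Introduction

A stateless model checker runs a concurrent program under many schedules and does not store the states it visits. Partial-order reduction lets it skip schedules that are equivalent to others. For Mazurkiewicz traces of read/write programs, one can explore exactly one run per class [2], and do so in polynomial memory [3, 22].

Much subsequent work aims at coarser equivalences, and it follows two main directions. In the first, independence is *contextual*: two operations are swapped if they commute in the state where they occur [7, 18, 20]. In the second, swaps are abandoned, and runs are identified when every read takes its value from the same write [1, 13]. Both can reduce the number of classes exponentially. Whether this gain can be turned into running time is a separate question. The known polynomial bounds per class for reads-from equivalence assume a fixed number of threads. For contextual independence we know of no such bound for an unbounded number of threads.

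Herbreteau, Larroze-Jardiné, Point and Walukiewicz [16, 17] proved that *stateful* reduction cannot be polynomially close to optimal unless P=NP. In [16] they conjecture a similar lower bound for stateless reduction with blocking. They work with Mazurkiewicz traces, leave contextual independence aside, and name coarser equivalences as the next step.

We take this step in their client/server model. The answer depends on the data types of the shared objects, and it can be read off from triples of operations. Blocking alone is not the obstacle, since locks and awaits on registers are tractable. On the other hand, a lower bound of the conjectured kind holds for semaphores.

The contributions are:

- An algorithm listing exactly one run per contextual class, with polynomial delay and polynomial memory, for all finite types satisfying the cube condition (Theorem 7). Clients may block and make choices, and the classes need not be partial orders.
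- A lower bound for every type with a hole (Theorem 15). Together with the algorithm, it gives a **dichotomy** for two large families of types (Theorem 6).
- A lower bound for reads-from equivalence, and for every coarser equivalence that preserves the histories of threads (Theorem 22).

The lower bounds put no restriction on memory. The algorithm is a complexity result: its exponent is large, and we have not implemented it.

## 2 Overview of the paper

Consider $k$ clients that each set the same flag, and one more client that waits until the flag is set. If all accesses to the flag are dependent, there are $k\cdot k!$ traces. With contextual independence there is one class, because two settings commute, and a setting commutes with the wait once the flag is up. This class is not the set of linearizations of a partial order: the wait needs some setting before it, but no particular one. Still, it has a useful property. Once a step can be taken without leaving the class, it remains possible until it is taken.

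Now consider a semaphore with one of its two tokens free, two clients that want to acquire, and one that releases. All runs are again equivalent. This time either acquisition can go first, but it then delays the other until the release. So the class hides a choice.

The cube condition, defined in Section 5, forbids such choices. A hole is a choice that can be left open without creating new classes.

Section 6 gives the algorithm. The stateless algorithm of [16] asks whether a branch of the search contains a new class, and this test is NP-hard. We never ask it. We arrange the classes themselves in a tree, where the parent of a class is obtained by revising the last place at which its normal form departs from a fixed scheduler. The difficulty is to invert this step, because a class has exponentially many prefixes. A pumping argument on the state of one server shows that polynomially many prefixes suffice.

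Section 7 uses the choices hidden in holes to encode a truth assignment. Section 8 shows that in our two families every failure of the cube condition yields a hole. Section 9 treats reads-from equivalence.

## 3 Related work

Conditional independence goes back to Katz and Peled [20] and to Godefroid and Pirottin [18]. Albert et al. [6, 7] use it to prune dynamic partial-order reduction, also in combination with observers [8]. Optimal reduction with blocking operations is studied in [19, 21]. To our knowledge, none of these works bounds the time per contextual class by a polynomial.

Cube axioms for state-dependent independence are classical. They appear in the work of Stark [26] and of Bracho, Droste and Kuske [11], and Lemma 9 below is a standard residual argument from that theory. Representing classes by partial orders requires an inverse cube axiom as well. We do not assume it, and the flag violates it.

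The algorithm is a reverse search in the sense of Avis and Fukuda [9]. Its parent function is inspired by the enumeration of maximal independent sets [27] and of maximal solutions of set systems [14]. The alternating output rule is due to Nakano and Uno [24]. What we add is the treatment of state-dependent commutation in Lemmas 12–14.

Earlier hardness results for stateless reduction concern subroutines: computing alternatives [25], the first-set test [16], and checking consistency of a reads-from relation [15]. They do not exclude an algorithm that is polynomial in the number of classes, since a hard instance may have exponentially many classes. Counting classes is #P-hard, both for traces [10] and for reads-from equivalence [28], and this does not exclude such an algorithm either. Our reductions keep the number of classes polynomial. We then use the usual time-out argument [23].

## 4 Client/server systems over data types

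We use the model of [16], with servers drawn from given data types.

**Definition 1.** A *type* consists of a finite set $Q$ of states and a finite set of *operations*. Each operation $b$ is a partial function $q\mapsto qb$ on $Q$. It is *enabled* in $q$ if $qb$ is defined. A *test* is an operation that never changes the state.

Return values are part of the names of operations. For example, a read of a register is a choice among the tests "the value is $v$". A client that offers only some of these tests performs an await. The *flag* is the type with states $0,1$, an operation $\mathit{set}$ leading from both states to $1$, and tests $\mathit{is0}$ and $\mathit{is1}$.

**Definition 2.** A *system* has finitely many servers and clients. A *server* has a type and an initial state. A *client* is a finite acyclic transition system with an initial state, whose transitions are labelled $b(x)$, for a server $x$ and an operation $b$ of its type. An *action* is a transition of a client.

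A global state gives a state to every client and every server. An action labelled $b(x)$ is enabled if its client is in the source state of the action and $b$ is enabled in the state of $x$. Executing it changes these two components. A *run* is an executable sequence of actions, from the initial state unless stated otherwise. A run is *full* if no action is enabled after it, so deadlocked runs are full.

We write $n$ for the size of the system, including the tables of its types. Since clients are acyclic, an action occurs at most once in a run, and runs have length at most $n$.

## 5 Contextual partial-order reduction

Operations $b,c$, not necessarily distinct, *commute in* $q$ if $qbc$ and $qcb$ are defined and equal. We write $b\parallel_q c$. We use the same definition for actions and global states. Two actions therefore commute exactly when:

- both are enabled;
- they belong to different clients; and
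- they use different servers, or their operations commute in the state of their common server.

**Definition 3.** *Contextual equivalence* $\approx$ is the least equivalence on runs from a given state such that $ughv\approx uhgv$ whenever $g$ and $h$ commute in the state reached after $u$.

Equivalent runs contain the same actions and end in the same state. A *class* is an equivalence class of full runs, and $N$ denotes the number of classes.

An *exploration algorithm* lists full runs, at least one from each class. It is *optimal* if it lists exactly one from each. It is *output-polynomial* if it works in time polynomial in $n+N$. Its *delay* is the longest time before the first output, between two outputs, or after the last one.

**Definition 4.** A *corner* of a type is a tuple $(q,a,b,c)$ such that
$$a\parallel_q b,\qquad a\parallel_q c,\qquad b\parallel_{qa}c .$$
The corner is *closed* if moreover
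$$b\parallel_q c,\qquad a\parallel_{qb}c,\qquad a\parallel_{qc}b .$$
A type satisfies the *cube condition* if all its corners are closed. A corner is a *hole* if one of the following holds:

- **(H1)** $b\parallel_q c$, and $qbca$ is undefined;
- **(H2)** $qcb$ is undefined, and either $qbc$ is undefined or $a\parallel_{qb}c$.

A hole is not closed. In every corner, $qabc=qbac=qacb=qcab$. So $a\parallel_{qb}c$ says that $qbca$ equals this state, and $a\parallel_{qc}b$ says that $qcba$ does. This gives an observation used several times:

> **(∗)** In a corner with $b\parallel_q c$, the other two conditions for being closed are equivalent, and each says that $qbca=qabc$.

**Definition 5.** A type is a *shared variable* if $Q$ is a subset of a commutative monoid and every operation is of one of three kinds:

- an *update* $+m$, which is enabled in $q$ when $q+m\in Q$ and leads to $q+m$;
- a *test*, enabled in an arbitrary set of states;
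- a *write*, enabled in an arbitrary set of states and leading to one fixed state.

A type *has all tests* if for every subset of $Q$ it has a test enabled exactly in that subset.

The first family contains registers, locks, counters, semaphores and latches, with any selection of such operations. The second contains every finite data type once it is equipped with an await on arbitrary predicates.

**Theorem 6 (Dichotomy).** *Let $\mathcal T$ be a finite set of types containing the flag, each of which is a shared variable or has all tests. Consider systems whose servers have types in $\mathcal T$.*

1. *If every type in $\mathcal T$ satisfies the cube condition, there is an optimal exploration algorithm with polynomial delay and polynomial memory.*
2. *Otherwise there is no output-polynomial exploration algorithm, unless P=NP.*

The criterion can be checked in time polynomial in the tables of the types. The next three sections prove the theorem.

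## 6 Oldest-first exploration

The algorithm works for all types satisfying the cube condition, not only those of Definition 5. Its exponent depends on one parameter. For $d\ge2$, a type has *degree at most $d$* if for every state $q$:

- **(D1)** every set of operations that change $q$ and pairwise commute in $q$ has at most $d$ elements;
- **(D2)** for every operation $b$, the sequence $q,qb,qb^2,\dots$ contains at most $d$ distinct states.

Every type has finite degree. We will see that registers have degree at most $2$, whatever the number of values.

**Theorem 7.** *For systems whose types satisfy the cube condition and have degree at most $d$, there is an optimal exploration algorithm with delay $n^{O(d^2)}$ and memory $n^{O(1)}$.*

Fix such a system for the rest of the section.

### 6.1 Prefixes of a class

**Lemma 8.** *The cube condition holds for actions and global states.*

*Proof.* The three actions of a corner are enabled in its state and belong to three different clients. If they use the same server, apply the cube condition of its type. Otherwise one of them is alone on its server. It does not influence the other two, and they do not influence it. The other two commute both before and after it, since by assumption they commute in one of these two states. Hence the corner is closed. ∎

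Let $v$ be a run from $s$. An action $g$ *passes* $v$ if it is enabled in $s$ and commutes with each letter of $v$ in the state where that letter is executed. In this case $gv\approx vg$.

**Lemma 9.** *Let $w\approx w'$ be runs from $s$, and let $w=vgr$ where $g$ passes $v$. Then $w'=v'gr'$ where $g$ passes $v'$, and $vr\approx v'r'$ as runs from $sg$.*

*Proof.* It suffices to consider one swap. A swap inside $r$ is also valid in $vr$, because $svg=sgv$. A swap involving $g$ removes the last letter of $v$, or appends to $v$ a letter commuting with $g$. In both cases the word $vr$ is unchanged.

Finally, let $v=v_1hkv_2$, and suppose $h,k$ are swapped in the state $p=sv_1$. We have $h\parallel_p g$, $h\parallel_p k$ and $g\parallel_{ph}k$. Lemma 8 gives $g\parallel_p k$ and $g\parallel_{pk}h$, so $g$ passes $v_1khv_2$. It also gives $h\parallel_{pg}k$, so the swap is valid in the run $vr$ from $sg$. ∎

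For a full run $\mu$, write $u\sqsubseteq\mu$ if $ur\approx\mu$ for some $r$, called a *remainder*. For such $u$, the set of *available* actions is
$$\mathrm{Av}_\mu(u)=\{g: ug\sqsubseteq\mu\}.$$

**Lemma 10.** *Let $ur\approx\mu$.*

1. *An action $g$ is in $\mathrm{Av}_\mu(u)$ if and only if $r=vgr'$ with $g$ passing $v$. Then $vr'$ is a remainder for $ug$.*
2. *If $g\ne h$ are both in $\mathrm{Av}_\mu(u)$, then they commute after $u$, and $g\in\mathrm{Av}_\mu(uh)$.*

*Proof.* Lemma 9 with $v$ empty shows that $gr_1\approx gr_2$ implies $r_1\approx r_2$. So all remainders for $u$ are equivalent. If $g$ is available, one remainder starts with $g$, and Lemma 9 gives the required form of $r$. The converse is immediate. For the second item, apply the first to $g$ and a remainder starting with $h$. ∎

By the first item, we can compute available actions in polynomial time while extending a prefix letter by letter.

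### 6.2 Normal runs

Fix a linear order on actions. We give priority to the action that has been waiting longest. For $g$ enabled after a run, define its *rank* by $\mathrm{rk}(\varepsilon,g)=(0,g)$ and
$$\mathrm{rk}(uh,g)=\begin{cases}\mathrm{rk}(u,g)&\text{if $g$ and $h$ commute after $u$,}\\ (|u|+1,\,g)&\text{otherwise.}\end{cases}$$
Ranks are compared lexicographically. The rank of a letter of a run is its rank after the preceding letters. A run is *normal* if the ranks of its letters increase.

For distinct full runs, write $\mu\prec\nu$ if, at the first position where they differ, the letter of $\mu$ has the smaller rank. This is a linear order.

**Lemma 11.** *Every class contains exactly one normal run. It is the $\prec$-least run of the class, and it can be computed in polynomial time from any run of the class.*

*Proof.* Build $\nu$ by always appending the available action of least rank. This takes polynomial time and gives the $\prec$-least run of the class.

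Let $uhg$ be an initial segment of $\nu$. If $g$ and $h$ commute after $u$, then $g$ was available after $u$, so $\mathrm{rk}(u,h)<\mathrm{rk}(u,g)=\mathrm{rk}(uh,g)$. Otherwise the first component of $\mathrm{rk}(uh,g)$ is $|u|+1$, which exceeds that of $\mathrm{rk}(u,h)$. So $\nu$ is normal.

Let $\nu'$ be another run of the class. Suppose that after their longest common prefix $u$, the run $\nu$ has $g$ and $\nu'$ has $h$. By Lemma 10, $g$ passes the part of $\nu'$ between $u$ and the occurrence of $g$. So its rank in $\nu'$ is $\mathrm{rk}(u,g)<\mathrm{rk}(u,h)$, and $\nu'$ is not normal. ∎

Let $\mathrm{Gr}(u)$ be the full run obtained from $u$ by always appending the *enabled* action of least rank. The run $\mathrm{Gr}(\varepsilon)$ is the $\prec$-least of all full runs, hence normal. We call it the *root*.

### 6.3 The parent of a normal run

Let $\nu$ be a normal full run other than the root. Write $\nu=uer$, where $e$ is the last letter that is not the enabled action of least rank. Thus
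$$\nu=\mathrm{Gr}(ue).$$
Let $t$ be the client of $e$, let $x$ be its server, and let $q$ be the state of $x$ after $u$. An action $g$ is *overtaken* if it is enabled after $u$ and $\mathrm{rk}(u,g)<\mathrm{rk}(u,e)$. At least one action is overtaken.

**Lemma 12.** *No overtaken action commutes with $e$ after $u$. In particular, every overtaken action belongs to $t$ or uses $x$.*

*Proof.* An overtaken action commuting with $e$ would still be enabled after $ue$, with the same rank. The next letter of $\mathrm{Gr}(ue)$ would then have smaller rank than $e$, contradicting normality. ∎

A *loop* is a nonempty sequence $z$ of at most $d$ overtaken actions, all using $x$ and none belonging to $t$, such that $uz$ is a run after which $x$ is again in state $q$. If $z$ is a loop, then $uze$ is a run. Put
$$\pi=\begin{cases}\mathrm{Gr}(uze)&\text{if there is a loop, where $z$ is the lexicographically first one,}\\ \mathrm{Gr}(u)&\text{if there is no loop.}\end{cases}$$
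Define $\mathrm{parent}(\nu)$ to be the normal run equivalent to $\pi$. It is computable in time $n^{O(d)}$.

In both cases the letter following $u$ in $\pi$ is overtaken. So $\mathrm{parent}(\nu)\preceq\pi\prec\nu$. The normal full runs therefore form a tree rooted at $\mathrm{Gr}(\varepsilon)$.

To see the role of loops, let $e$ be a write that overtakes many reads. The run $\mathrm{Gr}(u)$ may put all these reads before the write, and then it does not show which subset to move back. Each read is a loop, so our parent moves only one of them.

### 6.4 Finding the children

Keep the notation of Section 6.3 and let $\mu=\mathrm{parent}(\nu)$. We show that $u$ belongs to a short list computed from $\mu$ alone.

A *scan* of $\mu$ maintains a run $v\sqsubseteq\mu$ and a set $Z$ of actions, both initially empty. In each step it takes the action of least rank in $\mathrm{Av}_\mu(v)\setminus Z$. It either *executes* this action, appending it to $v$, or *skips* it, adding it to $Z$. By Lemma 10, a skipped action stays available and keeps its rank for the rest of the scan.

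**Lemma 13.** *Some scan of $\mu$ reaches $v=u$ having skipped only overtaken actions.*

*Proof.* We have $u\sqsubseteq\mu$. Let $h$ be the letter following the current $v$ in $\nu$. While $v\ne u$, execute the chosen action if it is $h$, and skip it otherwise.

We maintain the invariant that all actions of $Z$ have smaller rank than $h$. While $v\neq u$, it implies $h\in\mathrm{Av}_\mu(v)\setminus Z$. So a chosen action other than $h$ has smaller rank than $h$, and skipping it preserves the invariant. Executing $h$ preserves it because ranks increase along $\nu$. The scan thus reaches $u$. At that point $h=e$, and the invariant says that all skipped actions are overtaken. ∎

A *policy* is a triple $(S,G,E)$ of sets of actions, each of size at most $d^2+1$. It determines a scan, in which the chosen action $g$ is skipped exactly when

- $g\in S$, or
- $g\notin E$, and some already skipped action of $G$ has the same server and operation as $g$.

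**Lemma 14.** *The scan of $\mu$ under some policy reaches $v=u$.*

*Proof.* Take the scan from Lemma 13, with its final set $Z$. The actions of $Z$ are available after $u$, so they pairwise commute there. In particular at most one of them belongs to $t$. Let $Z'$ be the set of the others. By Lemma 12 they all use $x$.

*Case 1: there is a loop.* Then $uze\sqsubseteq\mu$ for the chosen loop $z$. Suppose $g\in Z'$ does not occur in $z$. By Lemma 10, $g$ is available after $uz$ and commutes with $e$ there. The state of $x$ after $uz$ is $q$, so the operations of $g$ and $e$ commute in $q$. Hence $g$ and $e$ commute after $u$, contradicting Lemma 12. Therefore $|Z|\le d+1$, and the policy $(Z,\emptyset,\emptyset)$ reproduces the scan.

*Case 2: there is no loop.* Every action of $Z'$ changes $q$, as otherwise it would be a loop by itself. By (D1), at most $d$ different operations occur in $Z'$.

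Suppose that $Z'$ contains at least $d$ actions with operation $b$, and let $g_1,\dots,g_d$ be the first $d$ of them to be skipped. We claim that *the scan executes fewer than $d$ actions labelled $b(x)$ after skipping $g_d$*.

Consider any moment after $g_d$ is skipped, and let $p$ be the state of $x$ after the current $v$. By Lemma 10 we have $vg_1\dots g_d\sqsubseteq\mu$, so $p,pb,\dots,pb^d$ are defined. By (D2), two of them coincide. Let $\rho$ be the least $i$ such that $pb^i=pb^j$ for some $j$ with $i<j\le d$. Then $\rho\le d-1$.

Now let the scan execute an action $h$ labelled $c(x)$. By Lemma 10, $h$ passes $g_1\dots g_i$ for every $i\le d$, so
$$pb^ic=(pc)b^i\qquad(0\le i\le d).$$
Thus $pb^i=pb^j$ implies $(pc)b^i=(pc)b^j$, and $\rho$ does not increase. If $c=b$ and $\rho>0$, then $\rho$ decreases, because $pb^i=pb^j$ can be read as $(pb)b^{i-1}=(pb)b^{j-1}$. Actions on other servers do not change $\rho$.

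If the claim were false, we would have $\rho=0$ on reaching $u$. Then $qb^j=q$ for some $j$ with $1\le j\le d$, and $g_1\dots g_j$ would be a loop. This proves the claim.

We now define the policy. Put in $S$ the action of $t$ in $Z$, if there is one. For each operation $b$ occurring in $Z'$, put in $S$ the first $d$ skipped actions of $Z'$ with this operation, or all of them if there are fewer. If there are at least $d$, put $g_d$ in $G$, and put in $E$ the actions labelled $b(x)$ that are executed after $g_d$ is skipped. We get $|S|\le d^2+1$, $|G|\le d$ and $|E|\le d^2$. By induction on the steps, this policy makes the same decisions as the given scan until it reaches $u$. ∎

### 6.5 The algorithm

*Proof of Theorem 7.* A *candidate* for a normal full run $\mu$ is a run $\mathrm{Gr}(vg)$, where $v$ occurs in the scan of $\mu$ under some policy and $g$ is enabled after $v$. There are $n^{O(d^2)}$ policies, and each scan takes polynomial time. By Lemma 14, every child of $\mu$ is a candidate.

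A candidate is a child exactly when it is normal, is not the root, and has parent $\mu$. So one pass over the candidates finds the $\prec$-least child of $\mu$, or the least child above a given run. The pass takes time $n^{O(d^2)}$. It stores a constant number of runs and sets of actions.

Listing 1 traverses the tree depth-first, without a stack.

```
procedure main():
  ν := root;  even := true;  down := true
  repeat
    if down then                                   // entering ν
      if even then output ν
      if ν has a child then
        ν := least child of ν;  even := not even
      else down := false
    else                                           // leaving ν
      if not even then output ν
      if ν = root then stop
      if parent(ν) has a child greater than ν then
        ν := least such child;  down := true
      else ν := parent(ν);  even := not even
```
*Listing 1: Exploration of the tree of normal runs.*

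Every node is entered once and left once. It is output on entry if its depth is even, and on exit otherwise. By Lemma 11, exactly one run per class is output.

After entering a node of odd depth, the algorithm enters a node of even depth or leaves the same node. After leaving a node of even depth, it enters a sibling, leaves the parent, or stops. So of any two consecutive iterations at least one produces an output. The bounds follow. ∎

**Remark.** Some restriction such as the degree is needed for servers given succinctly. Let $k$ clients add numbers $w_1,\dots,w_k$, written in binary, to a counter modulo $1+\sum_i w_i$. Let one more client wait for a given value. The cube condition holds, by Corollary 21 below. If no subset of the numbers sums to this value, there is just one class. An output-polynomial algorithm would therefore solve Subset Sum.

## 7 Reduction in the presence of a hole is NP-hard

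**Theorem 15.** *Let $T$ be a type with a hole. If P≠NP, there is no output-polynomial exploration algorithm for systems whose servers are flags or have type $T$.*

Fix a hole $(q,a,b,c)$. We reduce from Monotone SAT, which is NP-complete [12]. An instance is a CNF formula $\varphi$ over variables $1,\dots,k$ in which every clause is *positive*, with no negated literal, or *negative*, with only negated literals.

The system $P_\varphi$ has servers $x_1,\dots,x_k$ of type $T$, initially in state $q$. It has a flag $K_j$ for each clause $j$, and two more flags $M$ and $F$. All flags are initially $0$. Write $\alpha$ for the sequence $a(x_1);\dots;a(x_k)$. The clients are as follows.

- $C_i$, for each variable $i$, does $c(x_i)$ and then sets $K_j$ for all positive clauses $j$ containing $i$.
- $B_i$, for each variable $i$, does $\mathit{is1}(M)$, then $b(x_i)$, and then sets $K_j$ for all negative clauses $j$ containing $i$.
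- $O$ does $\mathit{is1}(K_j)$ for all positive clauses, sets $M$, and does $\mathit{is1}(K_j)$ for all negative clauses. In case (H1) it then does $\alpha$. It ends with a choice between $\mathit{is0}(F)$ and $\mathit{is1}(F)$.
- $R$ sets $F$. In case (H2) it then does $\alpha$. It ends by setting all the flags $K_j$.

The purpose of $R$ is to merge the failed attempts at satisfying $\varphi$ into a few classes.

**Lemma 16.** *Some run of $P_\varphi$ contains $\mathit{is0}(F)$ if and only if $\varphi$ is satisfiable.*

*Proof.* Take a satisfying assignment. Run $C_i$ for all true $i$. Let $O$ pass the positive clauses and set $M$. Run $B_i$ for all false $i$, and let $O$ pass the negative clauses. Each $x_i$ is now in state $qb$ or $qc$, where $a$ is enabled. So $O$ can finish with $\mathit{is0}(F)$.

Conversely, take a run ending with $\mathit{is0}(F)$. The client $R$ has not moved in it. Declare $i$ true if $c(x_i)$ occurs before $M$ is set. Each positive clause had its flag set by some $C_i$ before $M$ was set, so it is satisfied.

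The flag of a negative clause was set by some $B_i$. This client did $b(x_i)$ after $M$ was set and before any $a(x_i)$. If $i$ were true, the first two operations on $x_i$ would be $c,b$. In case (H2) this is impossible. In case (H1) we have $qcb=qbc$, so $O$ could not execute $a(x_i)$. Hence $i$ is false and the clause is satisfied. ∎

**Lemma 17.** *The full runs of $P_\varphi$ without $\mathit{is0}(F)$ form at most $k+1$ classes.*

*Proof.* Take such a run. The client $R$ terminates in it. Indeed, in case (H2) the operations on $x_i$ before $a$ form one of the words $\varepsilon,b,c,bc$, and the hole guarantees that $a$ is enabled after each of them that is executable. So all flags $K_j$ are eventually set. Consequently $O$ terminates, or it is blocked at one of the $k$ actions of $\alpha$. This leaves at most $k+1$ possibilities for the sequence $o$ of its actions.

Move the actions of $R$ to the front of the run, one after another. Only swaps with actions on the same server need justification.

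- No action on $F$ precedes $\mathit{set}(F)$.
- The action $\mathit{set}(K_j)$ commutes with a preceding $\mathit{set}(K_j)$. It also commutes with a preceding $\mathit{is1}(K_j)$, since the flag is then already $1$.
- In case (H2), $a(x_i)$ moves over $b$, $c$ or $bc$. The swaps are justified by $a\parallel_q b$, $a\parallel_q c$ and $a\parallel_{qb}c$.

Next move the actions of $O$ so that they directly follow those of $R$. Its tests concern flags already set by $R$, and no action on $M$ precedes $\mathit{set}(M)$. In case (H1), at most one of $b,c$ precedes $a$ on $x_i$, because $qbca$ and $qcba$ are undefined. So $a(x_i)$ can be moved as well.

After these two blocks, $M$ and all $K_j$ are $1$. Each $x_i$ is in state $qa$ or, only in case (H1), in state $q$. In either state $b$ and $c$ commute. Therefore the clients $B_i$ and $C_i$ never block from this point on, and all their interleavings are equivalent. The class of the run is thus determined by $o$. ∎

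*Proof of Theorem 15.* Suppose an exploration algorithm works in time $p(n+N)$, for an increasing polynomial $p$. Run it on $P_\varphi$ for $p(n+k+1)$ steps. If it does not stop, then $N>k+1$, and $\varphi$ is satisfiable by Lemmas 16 and 17. If it stops, then by Lemma 16 the formula is satisfiable exactly when some listed run contains $\mathit{is0}(F)$, since equivalent runs contain the same actions. This decides Monotone SAT in polynomial time. ∎

## 8 Cubes versus holes

It remains to show that there is no third case for the types of Definition 5. An operation $b$ is *idle* in $p$ if $pb=p$.

**Lemma 18.** *A shared variable that violates the cube condition has a hole.*

*Proof.* Let $(q,a,b,c)$ be a corner that is not closed.

Suppose first that one of $b,c$ is not an update. By symmetry we may assume it is $b$. We claim that $a\parallel_{qb}c$. If $b$ is a test, then $qb=q$ and the claim is part of being a corner. If $b$ writes $v$, then $va=qba=qab=v$ and $vc=qabc=qacb=v$. So $a$ and $c$ are both idle in $v=qb$, and they commute there.

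By (∗), $b$ and $c$ do not commute in $q$. The state $qbc$ is defined: it is $qc$ if $b$ is a test, and $v$ if $b$ is a write. If $qcb$ were defined, it would be the same state. Hence it is undefined, and (H2) holds.

Now let $b$ and $c$ be updates. Then $qbc$ and $qcb$ are both undefined, which gives (H2), or they are defined and equal. In the latter case, suppose that $qbca$ is defined. Then it equals $qabc$:

- if $a$ is an update, because the monoid is commutative;
- if $a$ is a test, because both states are $qbc$;
- if $a$ writes $v$, because $vb=qab=qba=v$, and likewise $vc=v$.

By (∗) the corner would be closed. So $qbca$ is undefined, and (H1) holds. ∎

When $f\parallel_q g$, we call $q,qf,qg,qfg$ a *square*.

**Lemma 19.** *If every square of a type contains at most two distinct states, then the type satisfies the cube condition.*

*Proof.* Note that if $f\parallel_p g$ and $f$ is idle in $p$, then $f$ is idle in $pg$. Take a corner $(q,a,b,c)$. By (∗) it suffices to establish $b\parallel_q c$ and one of the two other conditions.

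Suppose $qa=q$. Then $b\parallel_q c$, and $a$ is idle in $q$, $qb$ and $qc$. The state $qbc$ is one of these three: either $qb=qc=q$, or the three already include two distinct states. So $a$ is idle in $qbc$, and $a\parallel_{qb}c$.

Suppose $qa=s\ne q$. Then $qb,qc\in\{q,s\}$. If $qb=q$, then $a\parallel_{qb}c$ is given. Moreover $b$ is idle in $q$ and $s$, hence in $qc$, so $b\parallel_q c$. The case $qc=q$ is symmetric.

There remains the case $qb=qc=s$. Here $sb=qab=qba=sa$, and likewise $sc=sa$. This state lies in $\{q,s\}$. So $a,b,c$ act as the same map from $\{q,s\}$ to itself, and they commute in both states. ∎

**Lemma 20.** *If a type has all tests and a square with at least three distinct states, then it has a hole.*

*Proof.* Let the square be given by $f\parallel_q g$. At least two of its four positions carry a state that occurs at no other position. So one of $qf,qg,qfg$ is such a state. Let $\tau$ be the test enabled exactly in the states at the other three positions.

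If the excluded state is $qfg$, then $(q,\tau,f,g)$ is a corner satisfying (H1). If it is $qg$, then $(q,f,\tau,g)$ is a corner. It satisfies (H2), because $qg\tau$ is undefined and $f\parallel_{q\tau}g$. The case of $qf$ is symmetric. ∎

*Proof of Theorem 6.* The first item follows from Theorem 7, as a finite set of types has bounded degree. For the second, take a type of $\mathcal T$ violating the cube condition. It has a hole, by Lemma 18 or by Lemmas 19 and 20. Theorem 15 applies. ∎

The proofs give more concrete criteria.

**Corollary 21.**

1. *A type with all tests satisfies the cube condition if and only if each of its squares contains at most two distinct states.*
2. *A shared variable satisfies the cube condition if each of its operations is enabled either in all states or in only one.*

*Proof.* The first item is Lemmas 19 and 20. For the second, by Lemma 18 it suffices to exclude holes. In (H1), $a$ is not enabled everywhere, but it is enabled in $q,qb,qc$. These states therefore coincide, so $qbc=q$ and $qbca$ is defined. In (H2), $b$ is not enabled everywhere, but it is enabled in $q,qa,qac$. These states coincide, so $qc=q$ and $qcb$ is defined. Both conclusions contradict the definition of a hole. ∎

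Consider a *register* with arbitrary tests, unconditional writes, and read-modify-write operations that return the old value. An operation of the last kind is enabled in a single state. This covers swap, compare-and-swap, fetch-and-add and locks.

If two operations both change a state of a register and commute in it, they are the same unconditional write. So all squares have at most two states, and the degree is at most $2$. For registers, the exponent in Theorem 7 is thus an absolute constant, independent of the number of values. Table 1 collects some examples.

| Type, used together with flags | Exploration | Reason |
|---|---|---|
| Registers and locks | polynomial delay | Lemma 19 |
| Counter modulo a constant, with additions that return nothing and exact reads | polynomial delay | Corollary 21 |
| Max-register or count-down latch of fixed range | polynomial delay | Corollary 21 |
| Semaphore with values $0,1,2$ | hard | (H2): $q=1$, $a=$ release, $b=c=$ acquire |
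| Counter with increments and the test "$<2$" | hard | (H1): $q=0$, $a=$ test, $b=c=+1$ |
| Counter with decrements and the test "$\ne0$" | hard | (H1): $q=2$, $a=$ test, $b=c=-1$ |

*Table 1: Some instances of the dichotomy.*

## 9 Reads-from reduction is NP-hard

Registers are tractable under contextual equivalence. We now show that they are not under reads-from equivalence.

A *read/write program* is a system whose servers are registers with only reads and unconditional writes. In each non-final state, a client either performs one write, or reads one register and offers a transition for every value. Such clients are deterministic and never block.

Two full runs are *reads-from equivalent* if they contain the same actions and each read takes its value from the same write, or from the initial state in both runs. They are *locally equivalent* if they contain the same actions. Reads-value-from equivalence [5] lies between these two. In this section, classes and the number $N$ refer to the equivalence under consideration.

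**Theorem 22.** *Take any equivalence between reads-from equivalence and local equivalence. If P≠NP, it has no output-polynomial exploration algorithm for read/write programs. This holds even if only two clients read and every register is written at most twice.*

*Proof.* Let $\varphi$ be a 3CNF formula with $m$ clauses. We may assume that every variable occurs both positively and negatively. An *occurrence* is a pair $\gamma=(j,p)$ of a clause $j$ and a position $p\in\mathbb Z_3$. Write $\gamma'=(j,p+1)$.

For each occurrence $\gamma$ there are registers $y_\gamma$ and $f_\gamma$, with values in $\{0,1,2\}$ and initially $0$. There is also a client
$$W_\gamma:\qquad y_\gamma:=1;\quad y_{\gamma'}:=2;\quad f_{\gamma'}:=1 .$$

To *check* a register is to read it and terminate if the value is not $1$. Two further clients $O^+$ and $O^-$ go through the variables in order. For a variable $i$:

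- $O^+$ checks $f_\gamma$ for all negative occurrences $\gamma$ of $i$, and then $y_\gamma$ for all positive ones;
- $O^-$ checks $f_\gamma$ for all positive occurrences $\gamma$ of $i$, and then $y_\gamma$ for all negative ones.

A full run is *successful* if both clients pass all their checks.

*There are few classes.* Each register receives each value at most once, so the value of a read determines its source. All equivalences in the statement therefore coincide on this program. The writers always terminate. Each reader has $3m$ checks, and it either passes them all or stops at one of them with one of two wrong values. Hence $N\le(6m+1)^2$.

*A successful run gives a satisfying assignment.* Call $\gamma$ *early* if $y_\gamma:=2$ precedes $y_\gamma:=1$ in the run. If $\gamma'$ is early, then $y_\gamma:=1$ precedes $y_{\gamma'}:=1$, by the order of the writes in $W_\gamma$. So the three occurrences of a clause cannot all be early.

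Fix a variable $i$, and suppose that $O^-$ finishes its checks of the registers $f_\gamma$ for $i$ before $O^+$ does. For every positive occurrence $\gamma$ of $i$, the write $y_\gamma:=2$ has then happened before $O^+$ reads $y_\gamma$. This read returns $1$, so $\gamma$ is early. In this case declare $i$ false. In the opposite case all negative occurrences of $i$ are early, and we declare $i$ true. Every false occurrence is early, so every clause is satisfied.

*A satisfying assignment gives a successful run.* In each clause choose a true occurrence $\gamma$, and schedule $W_\gamma,W_{\gamma'},W_{\gamma''}$ in this order. Let $W_\delta$ run to its end if $\delta'$ is false, and pause it after its first write otherwise. A false occurrence $\delta$ is not the chosen one, so $y_\delta:=2$ is followed by $y_\delta:=1$. After this phase every $y_\delta$ is $1$, and $f_\delta=1$ for every false $\delta$.

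Now treat the variables in order. If $i$ is true, then $O^+$ passes its checks for $i$. Next, resume the writers $W_\delta$ such that $\delta'$ is a positive occurrence of $i$. They set $f_{\delta'}$ to $1$ and touch no register of any other occurrence. Then $O^-$ passes its checks for $i$. The case of a false variable is symmetric.

Success is a property of a class. An output-polynomial algorithm would list representatives of all classes in time polynomial in $m$, and so decide whether $\varphi$ is satisfiable. ∎

**Remark.** No client of this program both reads and writes. Under total store order we can identify each write with the moment it leaves its buffer, and we obtain the same classes. The theorem therefore holds for that memory model too.

## 10 Conclusions

For shared variables, and for finite types with all tests, we have determined when contextual independence can be exploited in time polynomial in the number of classes. When it can, polynomial delay and polynomial memory are achievable together, with arbitrary blocking. When it cannot, no amount of memory helps, unless P=NP. Reads-from equivalence is on the hard side already for plain registers, so the bound on the number of threads in [1] cannot simply be removed.

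Theorems 7 and 15 hold for all finite types, but together they do not classify all of them. For example, take three operations that can each be executed once, and let the state record which have been executed. Let it also record the order of $b$ and $c$ as long as $a$ has not been executed. This type has no hole and violates the cube condition. A similar erasure of order underlies reduction with observers [8], whose complexity per class we leave open.

Listing 1 outputs no redundant run, but it examines polynomially many auxiliary runs per output. It would be useful to replace the enumeration of policies by a direct analysis of races, at least for registers. Finally, like [16], we have considered only systems without infinite runs.

## References

[1] P. A. Abdulla, M. F. Atig, B. Jonsson, M. Lång, T. P. Ngo, K. Sagonas. Optimal stateless model checking for reads-from equivalence under sequential consistency. OOPSLA 2019.

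[2] P. A. Abdulla, S. Aronis, B. Jonsson, K. Sagonas. Optimal dynamic partial order reduction. POPL 2014.

[3] P. A. Abdulla, M. F. Atig, S. Das, B. Jonsson, K. Sagonas. Parsimonious optimal dynamic partial order reduction. CAV 2024.

[4] C. Flanagan, P. Godefroid. Dynamic partial-order reduction for model checking software. POPL 2005.

[5] P. Agarwal, K. Chatterjee, S. Pathak, A. Pavlogiannis, V. Toman. Stateless model checking under a reads-value-from equivalence. CAV 2021.

[6] E. Albert, P. Arenas, M. García de la Banda, M. Gómez-Zamalloa, P. J. Stuckey. Context-sensitive dynamic partial order reduction. CAV 2017.

[7] E. Albert, M. García de la Banda, M. Gómez-Zamalloa, M. Isabel, P. J. Stuckey. Optimal dynamic partial order reduction with context-sensitive independence and observers. *J. Syst. Softw.* 202, 2023.

[8] S. Aronis, B. Jonsson, M. Lång, K. Sagonas. Optimal dynamic partial order reduction with observers. TACAS 2018.

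[9] D. Avis, K. Fukuda. Reverse search for enumeration. *Discrete Appl. Math.* 65, 1996.

[10] A. R. Balasubramanian, M. H. Khoshechin Jorshari, R. Majumdar, U. Mathur, M. Zhang. State space estimation for DPOR-based model checkers. PLDI 2026. arXiv:2512.23996.

[11] F. Bracho, M. Droste, D. Kuske. Representation of computations in concurrent automata by dependence orders. *Theor. Comput. Sci.* 174, 1997.

[12] M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.

[13] M. Chalupa, K. Chatterjee, A. Pavlogiannis, N. Sinha, K. Vaidya. Data-centric dynamic partial order reduction. POPL 2018.

[14] A. Conte, R. Grossi, A. Marino, L. Versari. Listing maximal subgraphs in strongly accessible set systems. arXiv:1803.03659, 2018.

[15] P. B. Gibbons, E. Korach. Testing shared memories. *SIAM J. Comput.* 26, 1997.

[16] F. Herbreteau, S. Larroze-Jardiné, G. Point, I. Walukiewicz. Revisiting stateful partial-order reduction. arXiv:2411.16921, 2024.

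[17] F. Herbreteau, S. Larroze-Jardiné, I. Walukiewicz. Partial-order reduction is hard. CONCUR 2025.

[18] P. Godefroid, D. Pirottin. Refining dependencies improves partial-order verification methods. CAV 1993.

[19] B. Jonsson, M. Lång, K. Sagonas. Awaiting for Godot: stateless model checking that avoids executions where nothing happens. FMCAD 2022.

[20] S. Katz, D. Peled. Defining conditional independence using collapses. *Theor. Comput. Sci.* 101, 1992.

[21] M. Kokologiannakis, I. Marmanis, V. Vafeiadis. Unblocking dynamic partial order reduction. CAV 2023.

[22] M. Kokologiannakis, I. Marmanis, V. Gladstein, V. Vafeiadis. Truly stateless, optimal dynamic partial order reduction. POPL 2022.

[23] E. L. Lawler, J. K. Lenstra, A. H. G. Rinnooy Kan. Generating all maximal independent sets: NP-hardness and polynomial-time algorithms. *SIAM J. Comput.* 9, 1980.

[24] S. Nakano, T. Uno. Constant time generation of trees with specified diameter. WG 2004.

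[25] H. T. T. Nguyen, C. Rodríguez, M. Sousa, C. Coti, L. Petrucci. Quasi-optimal partial order reduction. CAV 2018.

[26] E. W. Stark. Connections between a concrete and an abstract model of concurrent systems. MFPS 1989.

[27] S. Tsukiyama, M. Ide, H. Ariyoshi, I. Shirakawa. A new algorithm for generating all the maximal independent sets. *SIAM J. Comput.* 6, 1977.

[28] M. Zhang, R. Majumdar, U. Mathur, C.-H. L. Ong. Quantifying the advantage of coarser DPOR. arXiv:2611.18069, 2026.
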